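\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{polyrule}{Rule}[section]

\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\newcommand{\RTI}{\textsc{$k$-dense-RTI}}
\newcommand{\opt}{\mathbf{RTI}}
\newcommand{\err}{\mathrm{err}}

\begin{document}

\title{One matching suffices: a short proof of a linear kernel\\ for Dense Rooted Triplet Inconsistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that \textsc{Dense Rooted Triplet Inconsistency} has a linear vertex-kernel. The input of this problem prescribes a rooted binary tree on every three elements of a set $V$, and the question is whether some rooted binary tree with leaf set $V$ violates at most $k$ of these prescriptions. Paul, Perez and Thomass\'e obtained a kernel with $5k$ leaves by means of conflict packings and safe partitions. We show that neither tool is needed. It is enough to compute one maximum matching, in a graph read directly from the input, and to delete the leaves of $V$ that occur in this graph and remain unmatched. The argument also lowers the bound to $4k$ leaves.
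\end{abstract}

\section{Introduction}

A \emph{kernelization algorithm} for a parameterized problem runs in polynomial time and replaces an instance with parameter $k$ by an equivalent instance, the \emph{kernel}, whose size and parameter are bounded in terms of $k$. We consider kernels for the following problem from phylogenetics, where a \emph{rooted triplet} is a rooted binary tree with three labelled leaves.

\begin{itemize}
\item \textsc{Dense Rooted Triplet Inconsistency} (\RTI{}): The input is a finite set $V$, a set $\mathcal{R}$ containing exactly one rooted triplet on each $3$-element subset of $V$, and a parameter $k\in\mathbb{N}$. Can one change at most $k$ triplets of $\mathcal{R}$ so that a single rooted binary tree with leaf set $V$ displays all the triplets?
\end{itemize}

\paragraph{Known results.}
Guillemot and Mnich~\cite{GM10} gave a subexponential parameterized algorithm for \RTI{} and a kernel with $O(k^2)$ leaves. The main result of Paul, Perez and Thomass\'e~\cite{PPT16} is a kernel with $5k$ leaves. We know of no later improvement and of no other proof of a linear bound.

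The proof in~\cite{PPT16} starts from two earlier results: consistency can be tested on sets of four leaves, and a leaf in no inconsistent set of four leaves can be removed. It packs such sets greedily, with overlaps controlled by a notion of \emph{seed}. It then builds a tree that is correct on every triple not contained in the union of the packing. A vertex cover in an auxiliary graph turns this tree into a \emph{safe partition}, a notion adapted from~\cite{BFG+11}. Finally, a second rule edits the triplets across the partition, and the process is repeated.

\paragraph{Contributions.}
We obtain a kernel with $4k$ leaves (Theorem~\ref{thm:kernel}) from a single rule, which is applied once and does not depend on $k$. Call a leaf an \emph{anchor} if the triplets containing it are displayed by a common tree. We match as many anchors as possible to distinct triples with which they form an inconsistent set, and we delete the other anchors. The algorithm builds no packing, tree or partition, and edits no triplet. The proof does not use the two earlier results mentioned above. It needs two short lemmas on anchors, and its only outside ingredient is the deficiency form of Hall's theorem.

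Several of the ideas have appeared before. The bipartite graph between leaves and triples comes from~\cite{PPT16}, where it is defined relative to the packing and its tree. Deleting unmatched vertices is a form of crown reduction~\cite{CFJ04}. Bandyapadhyay et al.~\cite{BLL+26} apply such a rule to \textsc{Metric Violation Distance}, after first packing violated triangles, and they also justify it by an exchange argument. For \textsc{Feedback Arc Set in Tournaments}, Cao and Chen~\cite{CC10} use a matching that is independent of $k$ and count vertices against an optimal solution, as we do in Section~\ref{sec:size}. Leaves contained in few errors were used for quartet inconsistency by Wu, You and Lin~\cite{WYL06} and by Lin~\cite{Lin26}, from whom we take the word \emph{anchor}. Our contribution is to show that anchors alone can play the role of the leaves outside a packing, by Lemmas~\ref{lem:insert} and~\ref{lem:two}.

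\section{A kernel with $4k$ leaves for \RTI{}}

A \emph{tree over $S$} is a rooted binary tree with leaf set $S$; we allow $|S|\leqslant 1$. For $S'\subseteq S$, the \emph{restriction} $T_{|S'}$ of such a tree $T$ is the subtree spanning $S'$, with the nodes having one child suppressed. A \emph{triple} is a set of three leaves. We write $ab|c$ for the triplet in which $a$ and $b$ are siblings, and we say that $T$ \emph{displays} $T_{|t}$ for each triple $t\subseteq S$. Two trees \emph{agree} on $t$ if they display the same triplet on it. We abbreviate $S\cup\{v\}$ to $S+v$ and $S\setminus\{v\}$ to $S-v$.

Fix an instance $(R,k)$ with $R=(V,\mathcal{R})$. For $S\subseteq V$, let $R[S]$ consist of $S$ and the triplets of $\mathcal{R}$ whose leaves are in $S$. An \emph{error} of a tree $T$ over $S$ is a triple $t\subseteq S$ with $T_{|t}\notin\mathcal{R}$, and $\err(T)$ is the set of errors of $T$. Let $\opt(R)$ be the minimum of $|\err(T)|$ among the trees $T$ over $V$, so that the instance is positive exactly when $\opt(R)\leqslant k$.

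A \emph{conflict} is a set of four leaves over which every tree has an error. The errors of $T_{|S'}$ are the errors of $T$ contained in $S'$. Hence a tree has an error inside each conflict contained in its leaf set.

Let $v$ be a leaf of a tree $T$. Walk from $v$ up to the root, and let $L_1,\dots,L_q$ be the leaf sets of the subtrees hanging from this path, in the order in which they are met. We call these sets the \emph{levels of $v$ in $T$}, and we write $\ell(a)=i$ when $a\in L_i$. The following is immediate from the definition.

\begin{observation}\label{obs:levels}
Let $a,b,c$ be distinct leaves of $T$ other than $v$.
\begin{enumerate}[(i)]
\item $T$ displays $va|b$ if $\ell(a)<\ell(b)$, and $ab|v$ if $\ell(a)=\ell(b)$. Thus the triplet on $\{v,a,b\}$ and the comparison of $\ell(a)$ with $\ell(b)$ determine each other.
\item $T$ displays $ab|c$ if $\ell(a)\leqslant\ell(b)<\ell(c)$, and $bc|a$ if $\ell(a)<\ell(b)=\ell(c)$. Thus, by (i), if $t=\{a,b,c\}$ is not contained in one level, every tree that agrees with $T$ on the other three triples of $t+v$ also agrees with $T$ on $t$.
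\end{enumerate}
\end{observation}

We will use the following classical form of Hall's theorem. Here $N(I)$ is the set of neighbours of the vertices of $I$.

\begin{lemma}[K\H{o}nig--Ore formula~\cite{Ore55}]\label{lem:ore}
Let $A$ be one side of a finite bipartite graph. Every maximum matching leaves exactly $\max_{I\subseteq A}\,(|I|-|N(I)|)$ vertices of $A$ unmatched.
\end{lemma}

\subsection{Anchors and the reduction rule}

\begin{definition}[Anchor]
A leaf $v\in V$ is an \emph{anchor} if there is a tree $T_v$ over $V$ none of whose errors contains $v$.
\end{definition}

Anchors can be recognized in polynomial time. Indeed, by Observation~\ref{obs:levels}(i), the triplets of $\mathcal{R}$ containing $v$ prescribe a comparison ($<$, $=$ or $>$) between any two leaves of $V-v$. If $v$ is an anchor, these comparisons form a total preorder. Conversely, if they do, we obtain $T_v$ by hanging arbitrary trees over its classes, in increasing order, along a path going up from $v$.

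Let $A$ be the set of anchors. Let $B$ be the bipartite graph whose sides are $A$ and the set of all triples of $V$, in which an anchor $v$ has neighbourhood
\[
N(v)=\{\,t\subseteq V-v \;:\; t+v \text{ is a conflict}\,\}.
\]

\begin{polyrule}\label{rule:match}
Compute a maximum matching $M$ of $B$, and let $D$ be the set of anchors that $M$ leaves unmatched. Return $(R[W],k)$, where $W=V\setminus D$.
\end{polyrule}

The soundness of the rule rests on two properties of anchors. The first says that an anchor can be added to any tree so that all new errors are among its neighbours in $B$.

\begin{lemma}[Insertion]\label{lem:insert}
Let $v$ be an anchor and $T$ a tree over a set $S\subseteq V-v$. There is a tree $T'$ over $S+v$ with $\err(T')\subseteq\err(T)\cup N(v)$.
\end{lemma}

\begin{proof}
Restrict $T_v$ to $S+v$. For each level $L$ of $v$ in this restriction, replace the subtree over $L$ by $T_{|L}$, and call the result $T'$. The levels are unchanged, so by Observation~\ref{obs:levels}(i) no error of $T'$ contains $v$.

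Let $t\in\err(T')$. If $t$ is contained in one level, then $t\in\err(T)$. Otherwise, an error-free tree over $t+v$ would agree with $T'$ on the three triples containing $v$, and hence on $t$ by Observation~\ref{obs:levels}(ii). This is impossible since $t$ is an error of $T'$. So $t+v$ is a conflict, that is, $t\in N(v)$.
\end{proof}

\begin{lemma}\label{lem:two}
A conflict contains at most two anchors.
\end{lemma}

\begin{proof}
Let $a,b,c$ be three anchors, named so that $ab|c\in\mathcal{R}$, and let $d$ be a fourth leaf. We apply Observation~\ref{obs:levels}(i) to the levels of $c$ in the two trees $T_a$ and $T_c$. Both trees display $ab|c$, so in each of them $a$ and $b$ have the same level. Both are correct on $\{a,c,d\}$, so the level of $d$ compares with this common level in the same way in both. Hence they agree on $\{b,c,d\}$, which is therefore not an error of $T_a$. The other triples of $\{a,b,c,d\}$ contain $a$, so they are not errors of $T_a$ either. Thus $\{a,b,c,d\}$ is not a conflict.
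\end{proof}

\begin{lemma}\label{lem:sound}
Rule~\ref{rule:match} preserves the optimum: $\opt(R[W])=\opt(R)$.
\end{lemma}

\begin{proof}
Restricting an optimal tree to $W$ gives $\opt(R[W])\leqslant\opt(R)$.

For the converse, use Lemma~\ref{lem:ore} to choose an inclusion-minimal set $I\subseteq A$ with
\[
|I|-|N(I)|\geqslant|D|.
\]
At most $|N(I)|$ anchors of $I$ are matched and at most $|D|$ are unmatched, so both bounds are attained. Hence $D\subseteq I$, and $M$ matches every triple $t\in N(I)$ to an anchor $m(t)\in I\setminus D$.

\begin{claim}\label{cl:disjoint}
Every triple of $N(I)$ is disjoint from $I$.
\end{claim}

\begin{proofclaim}
Let $H$ be the set of triples of $N(I)$ that meet $I$, and let $J$ be the set of anchors of $I$ that belong to a triple of $H$. Each triple of $H$ forms a conflict with an anchor outside it, so it contains only one anchor by Lemma~\ref{lem:two}. Therefore $|J|\leqslant|H|$.

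Suppose that $v\in I$ is adjacent to $t\in H$, and let $u\in t\cap I$. The triple $t+v-u$ belongs to $N(u)$ and contains $v$, so $v\in J$. This shows that $N(I\setminus J)\subseteq N(I)\setminus H$, whence
\[
|I\setminus J|-|N(I\setminus J)|\;\geqslant\;|I|-|J|-|N(I)|+|H|\;\geqslant\;|D|.
\]
By minimality of $I$, the set $J$ is empty, and hence so is $H$.
\end{proofclaim}

Let $T$ be any tree over $W$. Split its errors into the set $F_0$ of those disjoint from $I$ and the set $F_1$ of those meeting $I$. Restrict $T$ to $V\setminus I\subseteq W$, and then add the anchors of $I$ one at a time by Lemma~\ref{lem:insert}. This gives a tree $T'$ over $V$ with
\[
\err(T')\subseteq F_0\cup N(I).
\]
Consider a triple $t\in N(I)\setminus F_0$. By Claim~\ref{cl:disjoint} it is disjoint from $I$, so it is contained in $W$ and is not an error of $T$. The conflict $t+m(t)\subseteq W$ must therefore contain an error of $T$ other than $t$, and this error meets $I$ exactly in $m(t)$. Since $m$ is injective, distinct triples $t$ give distinct members of $F_1$. It follows that
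\[
|\err(T')|\;\leqslant\;|F_0|+|N(I)\setminus F_0|\;\leqslant\;|F_0|+|F_1|\;=\;|\err(T)|.
\]
Taking $T$ optimal yields $\opt(R)\leqslant\opt(R[W])$.
\end{proof}

\subsection{Kernel size}\label{sec:size}

It remains to count the leaves kept by the rule.

\begin{theorem}\label{thm:kernel}
\RTI{} has a kernel with at most $4k$ leaves. More precisely, one can compute in polynomial time a set $W\subseteq V$ with $\opt(R[W])=\opt(R)$ and $|W|\leqslant 4\,\opt(R)$.
\end{theorem}

\begin{proof}
Apply Rule~\ref{rule:match} once. The anchors, the conflicts and the matching $M$ are found in polynomial time, and $\opt(R[W])=\opt(R)$ by Lemma~\ref{lem:sound}.

Let $T$ be a tree over $V$ with $\opt(R)$ errors. At most $3\,\opt(R)$ leaves belong to an error of $T$. Let $v\in W$ belong to none. Then $T$ shows that $v$ is an anchor, and since $v$ was kept, $M$ matches it to a triple $t$. The conflict $t+v$ contains an error of $T$. This error avoids $v$, so it is $t$. Thus the leaves of $W$ that belong to no error are matched to distinct errors, and there are at most $\opt(R)$ of them. Altogether $|W|\leqslant 4\,\opt(R)$.

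If $|W|>4k$, then $\opt(R)>k$ and we answer \textsc{No}. Otherwise $(R[W],k)$ is an equivalent instance with at most $4k$ leaves.
\end{proof}

\section{Conclusion}

We have shown that one maximum matching reduces \RTI{} to an induced subinstance with the same optimum and at most $4\,\opt(R)$ leaves.

For reductions of this kind, the constant $4$ is best possible. Take a tree with $p$ leaves and replace each leaf by a copy of the tree $(((a,b),c),d)$. Let $\mathcal{R}$ consist of the displayed triplets, with $bc|d$ changed to $cd|b$ in each copy. Since $ab|c$ and $ac|d$ force $bc|d$, each copy is a conflict, so the optimum is $p$. If any one of the $4p$ leaves is deleted, the three remaining leaves of its copy can be arranged correctly without affecting other triples, and the optimum drops.

Two questions remain. Can rules that also edit triplets give a smaller constant? And which other editing problems on dense instances have analogues of Lemmas~\ref{lem:insert} and~\ref{lem:two}? Apart from the recognition of anchors, these lemmas are the only steps that use the structure of trees.

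\end{document}
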